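# A short proof of the existence of conformal Willmore spheres in nearly round three-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlotto and Mondino proved that small analytic perturbations of the round three-sphere contain embedded two-spheres that are critical for $\frac12\int|A^\circ|^2$. We give a short proof that uses one application of the implicit function theorem and no curvature computation. It applies to every smooth metric in a $C^5$ neighbourhood of the round one, with no analyticity or nondegeneracy hypothesis.

## 1. Introduction

Let $\Sigma$ be a closed surface with principal curvatures $\kappa_1,\kappa_2$ in a Riemannian three-manifold $(M,g)$. Its conformal Willmore energy is
$$
I_g(\Sigma)=\frac12\int_\Sigma |A^\circ|^2\,d\mu=\frac14\int_\Sigma(\kappa_1-\kappa_2)^2\,d\mu\ \ge 0 .
$$
Replacing $g$ by $e^{2f}g$ multiplies $\kappa_1-\kappa_2$ by $e^{-f}$ and $d\mu$ by $e^{2f}$. So $I_g$ depends only on the conformal class of $g$.

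### Previous results

Souam and Toubiana [ST] showed that non-round Berger spheres contain no totally umbilic surfaces. Thus $I_g$ need not have a zero, even when $g$ is close to the round metric $g_0$ of $S^3$.

Building on work of Mondino [M], Carlotto and Mondino [CM, Theorem 1.1] proved the following. If $h$ is an analytic symmetric 2-tensor and $|\varepsilon|$ is small, then $I_{g_0+\varepsilon h}$ has an embedded critical sphere. This sphere is the normal graph, over a totally umbilic sphere, of a smooth function that tends to $0$ in $C^{4,\alpha}$ as $\varepsilon\to0$. For smooth $h$ they obtain the same conclusion provided the linearized traceless Ricci tensor does not vanish identically [CM, Theorem 1.3].

Their proof glues two finite-dimensional reductions, uses a sharp expansion of the energy of small spheres, and treats three cases, one by a quantitative Schur lemma. I know of no other proof. For the special case of Berger metrics, Rodrigues [R] recently observed that the great spheres are critical.

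### The result

View $S^3$ as the unit quaternions, and $S^2$ as the unit sphere of $\mathbb R^3=\operatorname{Im}\mathbb H$. In $(S^3,g_0)$, the normal graph of $w:S^2\to\mathbb R$ over the totally umbilic sphere of centre $p$ and radius $\rho\in(0,\pi)$ is
$$
S_{p,\rho}(w)=\bigl\{\,p\,\bigl(\cos(\rho+w(\theta))+\theta\sin(\rho+w(\theta))\bigr):\theta\in S^2\bigr\}.
$$
As in [CM, §2.1 and Remark 2.2], norms of $w$ are taken on the unit sphere $S^2$. Fix $\alpha\in(0,1)$.

**Theorem.** *There are $\delta,C>0$ with the following property. For every smooth metric $g$ on $S^3$ with $\|g-g_0\|_{C^5}<\delta$, the functional $I_g$ has an embedded critical sphere $S_{p,\rho}(w)$, where $w\in C^\infty(S^2)$ and*
$$
\|w\|_{C^{4,\alpha}}\le C\,\sin\rho\;\|g-g_0\|_{C^5}.
$$

Taking $g=g_0+\varepsilon h$ gives Theorems 1.1 and 1.3 of [CM], with $\|w_\varepsilon\|_{C^{4,\alpha}}=O(|\varepsilon|)$.

### What is new

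The statement needs neither analyticity nor nondegeneracy, and it holds on a full neighbourhood of $g_0$. The proof is shorter for two reasons.

1. After a conformal change, every round sphere, however small, is the central slice of one fixed cylinder. So a single reduction handles all radii, including the limiting radii $0$ and $\pi$.
2. The reduced energy is nonnegative, and it vanishes at the limiting radii because the geometry there is conformally Euclidean. It therefore has an interior maximum. We never need to know whether this maximum is positive, so there is nothing to expand.

The general scheme of Lyapunov–Schmidt reduction to a natural constraint is that of Ambrosetti and Badiale [AB], and the reduced Willmore energy is also maximized in [M, CM]. Finding critical points of an exact reduced energy without a nondegeneracy condition follows Pacard and Xu [PX]. Reduced energies that tend to a constant at zero scale appear for the Yamabe problem in [AM]. The metric is treated as a Banach-space variable as in White [W].

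No result of these papers is used. The proof relies on the implicit function theorem in Banach spaces and on two standard facts from Schauder theory, for a linear elliptic operator $L$ of order four on $S^2$:

* If $u\in C^{4,\alpha}$, and $Lu$ and the coefficients of $L$ are in $C^{j,\alpha}$, then $u\in C^{j+4,\alpha}$.
* If $L$ has smooth coefficients and is formally self-adjoint, it is an isomorphism between the $L^2$-orthogonal complements of its kernel in $C^{4,\alpha}$ and in $C^{0,\alpha}$.

Below, unmarked integrals are over $S^2$ with its standard measure, and constants $C$ depend only on $\alpha$.

## 2. Graphs in a cylinder

Let $N=S^2\times[-1,1]$, with coordinates $(\theta,t)$ and product metric $c=g_{S^2}+dt^2$. For a metric $\gamma$ on $N$ and a function $u:S^2\to(-1,1)$, put
$$
\Gamma_u=\{(\theta,u(\theta)):\theta\in S^2\},\qquad J(\gamma,u)=I_\gamma(\Gamma_u).
$$
The integrand of $J$ is a smooth function of the 2-jet of $u$ and of the 1-jet of $\gamma$ along $\Gamma_u$. Integrating by parts gives
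$$
D_uJ(\gamma,u)\,v=\int E(\gamma,u)\,v . \tag{1}
$$
Here $E(\gamma,u)$ is a smooth function of the 4-jet of $u$ and of the 3-jet of $\gamma$ along $\Gamma_u$, and it is affine in $\nabla^4u$. Every surface $C^1$-close to $\Gamma_u$ is again a graph, so $\Gamma_u$ is critical for $I_\gamma$ exactly when $E(\gamma,u)=0$.

The substitution $(f,u)\mapsto f(\cdot,u(\cdot))$ is a $C^1$ map from $C^2(N)\times\{u\in C^1:|u|<1\}$ to $C^1(S^2)\subset C^{0,\alpha}(S^2)$. Apply this to the derivatives of $\gamma$ of order at most three. It follows that $J$ and $E$ are $C^1$ maps near $(c,0)\in C^5\times C^{4,\alpha}$, with values in $\mathbb R$ and $C^{0,\alpha}$ respectively.

With $\perp$ taken in $L^2(S^2)$, let
$$
K=\{\,b+\langle a,\theta\rangle: b\in\mathbb R,\ a\in\mathbb R^3\},\qquad X=C^{4,\alpha}(S^2)\cap K^\perp .
$$

**Lemma.** *There are $r\in(0,\frac1{10})$, an open $C^5$ ball $\mathcal B$ of metrics centred at $c$, and a $C^1$ map $U:\mathcal B\to X$ such that, for each $\gamma\in\mathcal B$:*

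*(a) $U(\gamma)$ is the unique $u\in X$ with $\|u\|_{C^{4,\alpha}}<r$ and $E(\gamma,u)\in K$;*

*(b) $\|U(\gamma)\|_{C^{4,\alpha}}\le C\|\gamma-c\|_{C^5}$;*

*(c) $U(\gamma)$ is smooth if $\gamma$ is smooth.*

*Proof.* In the metric $c$, the graph $\Gamma_u$ has induced metric $g_{S^2}+du^2$ and second fundamental form $\pm\nabla^2u/\sqrt{1+|\nabla u|^2}$. Bochner's formula on $S^2$ gives $\int|\nabla^2v|^2=\int\bigl((\Delta v)^2-|\nabla v|^2\bigr)$. Hence
$$
J(c,\lambda v)=\frac{\lambda^2}{2}\int\Bigl(|\nabla^2v|^2-\tfrac12(\Delta v)^2\Bigr)+O(\lambda^4)
=\frac{\lambda^2}{4}\int v\,\Delta(\Delta+2)v+O(\lambda^4).
$$
So $E(c,0)=0$ and, by polarization, $D_uE(c,0)=\frac12\Delta(\Delta+2)$. The eigenspaces of $-\Delta$ for the eigenvalues $0$ and $2$ together span $K$. This operator therefore has kernel $K$, and it maps $X$ isomorphically onto $C^{0,\alpha}\cap K^\perp$.

Let $P$ be the $L^2$-orthogonal projection onto $K^\perp$. The implicit function theorem, applied to $PE(\gamma,u)=0$ with $u\in X$, gives $U$ with properties (a) and (b).

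After shrinking $\mathcal B$, the quasilinear operator $E(\gamma,\cdot)$ is elliptic at $u=U(\gamma)$, since its leading coefficients are close to those of $\frac12\Delta^2$. Suppose that $\gamma$ is smooth and $u\in C^{j,\alpha}$ with $j\ge4$. Then the leading coefficients and the lower-order terms are in $C^{j-3,\alpha}$, and $E(\gamma,u)\in K$ is smooth. So $u\in C^{j+1,\alpha}$, and (c) follows by induction. ∎

## 3. Proof of the Theorem

### Step 1. A compact family of metrics on the cylinder

For $z=(p,s)\in Z:=S^3\times\mathbb R$, write $\tau=s+t$ and define the Mercator embedding
$$
F_z:N\to S^3,\qquad F_z(\theta,t)=p\,(\tanh\tau+\theta\operatorname{sech}\tau).
$$
Set
$$
\omega_z:=\cosh\tau\;dF_z=p\,\bigl(d\theta+(\operatorname{sech}\tau-\theta\tanh\tau)\,dt\bigr) \tag{2}
$$
and
$$
g_z:=\cosh^2\tau\;F_z^*g=g|_{F_z}(\omega_z,\omega_z).
$$
By conformal invariance,
$$
J(g_z,u)=I_g\bigl(F_z(\Gamma_u)\bigr). \tag{3}
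$$

The quaternion $\operatorname{sech}\tau-\theta\tanh\tau$ has length one and is orthogonal to $T_\theta S^2$. So $(g_0)_z=c$ for every $z$.

As $s\to\pm\infty$, we have $\tanh\tau\to\pm1$ and $\operatorname{sech}\tau\to0$ in $C^\infty(N)$. Hence $F_z$, $\omega_z$ and $g_z$ extend continuously, in the $C^\infty(N)$ topology, to the compact space
$$
\overline Z=S^3\times[-\infty,+\infty].
$$
In particular $F_z$ and $\omega_z$, which do not depend on $g$, are bounded in $C^5(N)$ uniformly in $z$. Since $g_z-c=(g-g_0)|_{F_z}(\omega_z,\omega_z)$, the chain rule gives
$$
\|g_z-c\|_{C^5}\le C\|g-g_0\|_{C^5}\qquad\text{for all }z\in\overline Z. \tag{4}
$$
For small $\delta$, every $g_z$ therefore lies in $\mathcal B$. Define
$$
\Phi:\overline Z\to[0,\infty),\qquad \Phi(z)=J\bigl(g_z,U(g_z)\bigr).
$$
This function is continuous on $\overline Z$ and $C^1$ on $Z$.

### Step 2. $\Phi$ vanishes on the boundary

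Let $z=(p,\pm\infty)$. Then $F_z\equiv\pm p$, and (2) becomes
$$
\omega_z=p\,(d\theta\mp\theta\,dt)=e^{\pm t}\,p\,d\Psi,\qquad\text{where }\Psi(\theta,t)=e^{\mp t}\theta\in\mathbb R^3 .
$$
So $\Psi$ maps $(N,g_z)$ conformally into the Euclidean space $(\mathbb R^3,Q)$, where $Q(x)=g|_{\pm p}(px,px)$. Put
$$
u(\theta)=\pm\tfrac12\bigl(\log Q(\theta)-\beta\bigr),\qquad \beta=\frac1{4\pi}\int\log Q .
$$
Then $\Psi(\Gamma_u)=\{Q=e^\beta\}$ is a round sphere of $(\mathbb R^3,Q)$. Hence $J(g_z,u)=0$, and since $J\ge0$, also $E(g_z,u)=0$.

The function $u$ is even and has mean zero, so $u\in X$. The quadratic form $Q$ is within $C\delta$ of the standard one, so $\|u\|_{C^{4,\alpha}}\le C\delta<r$ for small $\delta$. By the uniqueness in (a), $u=U(g_z)$. Thus $\Phi(z)=0$.

### Step 3. Critical points of $\Phi$ give critical surfaces

Let $z=(p,s)\in Z$ be a critical point of $\Phi$. Write
$$
u=U(g_z),\qquad k=E(g_z,u)=b+\langle a,\theta\rangle .
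$$
We show that $k=0$.

Take a smooth curve $z(\lambda)$ with $z(0)=z$. For small $\lambda$, the map $\psi_\lambda=F_z^{-1}\circ F_{z(\lambda)}$ is defined near $\Gamma_u$ and carries $\Gamma_u$ to a graph $\Gamma_{u_\lambda}$. Let $V=(V^\theta,V^t)$ be the velocity $\partial_\lambda\psi_\lambda|_{\lambda=0}$ along $\Gamma_u$. Then
$$
\partial_\lambda u_\lambda|_{\lambda=0}=V^t-du(V^\theta),
$$
and (3) gives $J(g_{z(\lambda)},u)=J(g_z,u_\lambda)$.

Now differentiate $\Phi(z(\lambda))=J\bigl(g_{z(\lambda)},U(g_{z(\lambda)})\bigr)$ at $\lambda=0$. By (1), the second argument contributes nothing, because $k\in K$ and $U$ takes values in the fixed subspace $X\subset K^\perp$. Therefore
$$
0=\frac{d}{d\lambda}\Big|_{\lambda=0}J(g_{z(\lambda)},u)=\int k\,\bigl(V^t-du(V^\theta)\bigr). \tag{5}
$$

First take $z(\lambda)=(p,s+\lambda)$. Then $V=\partial_t$, and (5) gives $b=0$.

Next take $z(\lambda)=(pe^{-\lambda a},s)$. Then $dF_z(V)=-pa\,(\tanh\tau+\theta\operatorname{sech}\tau)$, where $\tau=s+u(\theta)$. By (2), this reads
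$$
V^\theta+(\operatorname{sech}\tau-\theta\tanh\tau)\,V^t=-a\,(\sinh\tau+\theta).
$$
Put $m=\cosh(s+u)$, and recall that $\operatorname{Re}(a\theta)=-\langle a,\theta\rangle$. Taking real parts gives $V^t=mk$. Taking lengths gives $|V^\theta|\le|V|_c=m|a|$.

We have $\int k^2=\frac{4\pi}3|a|^2$, $|k|\le|a|$ and $|du|\le\frac1{10}$. So (5) yields
$$
0\ \ge\ 4\pi|a|^2\Bigl(\frac{\min m}{3}-\frac{\max m}{10}\Bigr).
$$
Since $|u|\le\frac1{10}$ and $|(\log\cosh)'|\le1$, we have $\max m\le e^{1/5}\min m<2\min m$. The bracket is therefore positive, so $a=0$ and $k=0$.

### Step 4. Conclusion

The function $\Phi$ is continuous and nonnegative on the compact space $\overline Z$, and it vanishes on the boundary. It therefore attains its maximum at some $z=(p,s)\in Z$. (If $\Phi\equiv0$, any point of $Z$ will do.)

Let $u=U(g_z)$, which is smooth by (c). By Step 3, $E(g_z,u)=0$. By (3), the smooth embedded sphere $F_z(\Gamma_u)$ is critical for $I_g$.

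To write it as a normal graph, let $R(\tau)=\arccos(\tanh\tau)$, so that $\sin R=\operatorname{sech}\tau=-R'$. Then $F_z(\Gamma_u)=S_{p,\rho}(w)$ with
$$
\rho=R(s),\qquad w=R(s+u)-R(s).
$$
On $[s-1,s+1]$, the derivatives of $R$ of orders one to five are bounded by $C\operatorname{sech}s=C\sin\rho$. Together with (b) and (4), this gives
$$
\|w\|_{C^{4,\alpha}}\le C\sin\rho\,\|u\|_{C^{4,\alpha}}\le C\sin\rho\,\|g-g_0\|_{C^5}.
$$
The Theorem is proved. ∎

## 4. A complement on the radii

This section is not needed for the Theorem or for [CM, Theorem 1.1]. The construction in [CM] also keeps the radius away from $0$ and $\pi$ as $\varepsilon\to0$. We check that ours does so under the same hypothesis. It then makes no difference whether the norm of $w_\varepsilon$ is taken on the unit sphere or on $S_{p,\rho}(0)$ with its induced metric.

**Proposition.** *Let $h$ be analytic and $g=g_0+\varepsilon h$. For small $|\varepsilon|$, the point $z$ in Step 4 can be chosen in a compact subset of $Z$ that does not depend on $\varepsilon$.*

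*Proof.* We have $g_z=c+\varepsilon h_z$, where $h_z=h|_{F_z}(\omega_z,\omega_z)$ depends continuously on $z\in\overline Z$ in $C^\infty(N)$. Write $\Phi(\varepsilon,z)$ for the reduced energy. Take $\mathcal B$ small enough that $PD_uE(\gamma,U(\gamma))$ is invertible on $X$ for all $\gamma\in\mathcal B$.

The substitution map of Section 2 is $C^j$ on $C^{j+1}\times C^1$. Hence $J$, $E$ and $U$ are $C^j$ when the metric varies in $C^{j+4}$. So every derivative $\partial_\varepsilon^j\Phi$ is jointly continuous in $\varepsilon$ and $z\in\overline Z$.

For fixed $z$, the tensor $h_z$ is analytic. So $E(c+\varepsilon h_z,u)$ and the integrand of $J(c+\varepsilon h_z,u)$ are analytic functions of $\varepsilon$ and the jet of $u$. As $C^{0,\alpha}$ is a Banach algebra, they define analytic maps of $(\varepsilon,u)\in\mathbb R\times C^{4,\alpha}$. By the analytic implicit function theorem, $\Phi(\cdot,z)$ is analytic.

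If every $\partial_\varepsilon^j\Phi(0,\cdot)$ vanishes identically, then $\Phi\equiv0$, and we choose $s=0$. We also choose $s=0$ when $\varepsilon=0$.

Otherwise, let $j$ be least such that $\Phi_j:=\partial_\varepsilon^j\Phi(0,\cdot)/j!$ is not identically zero. By Taylor's formula and $\Phi\ge0$,
$$
|\varepsilon|^{-j}\,\Phi(\varepsilon,\cdot)\longrightarrow|\Phi_j|\quad\text{uniformly on }\overline Z\text{ as }\varepsilon\to0 .
$$
The limit is continuous, vanishes on the boundary, and has a positive maximum. So for small $\varepsilon\neq0$, all maximum points of $\Phi(\varepsilon,\cdot)$ lie in a fixed compact subset of $Z$. ∎

## References

[AB] A. Ambrosetti and M. Badiale, *Homoclinics: Poincaré–Melnikov type results via a variational approach*, Ann. Inst. H. Poincaré Anal. Non Linéaire 15 (1998), 233–252.

[AM] A. Ambrosetti and A. Malchiodi, *A multiplicity result for the Yamabe problem on $S^n$*, J. Funct. Anal. 168 (1999), 529–561.

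[CM] A. Carlotto and A. Mondino, *Existence of generalized totally umbilic 2-spheres in perturbed 3-spheres*, Int. Math. Res. Not. (2014); arXiv:1303.6345.

[M] A. Mondino, *The conformal Willmore functional: a perturbative approach*, J. Geom. Anal. 23 (2013), 764–811; arXiv:1010.4151.

[PX] F. Pacard and X. Xu, *Constant mean curvature spheres in Riemannian manifolds*, Manuscripta Math. 128 (2009), 275–295.

[R] C. B. Rodrigues, *Bifurcations of the Clifford torus as Willmore surfaces in Berger spheres*, arXiv:2607.02468 (2026).

[ST] R. Souam and E. Toubiana, *Totally umbilic surfaces in homogeneous 3-manifolds*, Comment. Math. Helv. 84 (2009), 673–704.

[W] B. White, *The space of minimal submanifolds for varying Riemannian metrics*, Indiana Univ. Math. J. 40 (1991), 161–200.
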